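\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\redH}{\widetilde{H}}
\newcommand{\redC}{\widetilde{C}}
\newcommand{\reds}{\widetilde{s}}

\begin{document}
\title{Quantum obstructions to sliceness from one idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewark and Lobb showed that a separable deformation of $\mathfrak{sl}(n)$
Khovanov-Rozansky cohomology, together with a root of its potential, determines
a slice-torus concordance homomorphism. Their proof rests on Gornik's basis and
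on the theorem of Lobb and Wu that knot cobordisms preserve this basis.

We give a short proof that uses neither and applies to any simple root of any
potential. We also reprove that the deformation defining $s_n$ is not generic
for $n\geq 3$, by showing that the complex of the trefoil detects the degree of
the remainder of the potential on division by its derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Let $p\in\C[x]$ be a monic polynomial of degree $n\geq2$, the \emph{potential}
(written $\partial w$ in \cite{LL16}). The construction of Khovanov and Rozansky
\cite{KR} assigns to an oriented link diagram $D$ a filtered cochain complex
$C_p(D)$, with cohomology $H_p(D)$. The potential $x^n$ gives the graded
$\mathfrak{sl}(n)$ cohomology.

Extending work of Lee \cite{Lee}, Gornik \cite{G} found a basis of
$H_{x^n-1}(D)$, and his method applies whenever $p$ has distinct roots. Lobb
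\cite{Lobb09} and Wu \cite{Wu09} followed this basis through the movie of a knot
cobordism and obtained slice genus bounds generalizing Rasmussen's \cite{Ras10}.
For $p=x^n-1$ these bounds amount to a single concordance homomorphism $s_n$
\cite{Lobb12}.

Lewark and Lobb discovered that other potentials give other homomorphisms. A
basepoint on $D$ makes $C_p(D)$ a complex of $\C[x]/p$-modules. For a root
$\alpha$ of $p$, the \emph{reduced complex} is
\[
\redC_{p,\alpha}(D)=\frac{p(x)}{x-\alpha}\,C_p(D)\,[1-n],
\]
filtered as a subcomplex of $C_p(D)[1-n]$. Its cohomology is denoted by
$\redH_{p,\alpha}$. For $p=x^n$ this is the usual reduced cohomology
$\redH_{x^n}$. Their main theorem is the following
\cite[Theorems 2.4 and 2.8]{LL16}. They assume that all roots of $p$ are simple,
which will not be necessary here.

\begin{theorem}[Lewark, Lobb]\label{thm:main}
Let $\alpha$ be a simple root of $p$.
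\begin{enumerate}[(i)]
\item For every knot $K$, the space $\redH_{p,\alpha}(K)$ is one-dimensional and
lies in cohomological degree $0$. There is a spectral sequence with
$E_1=\redH_{x^n}(K)$ and $E_\infty=\Gr\redH_{p,\alpha}(K)$.
\item Write $2(n-1)\reds_{p,\alpha}(K)$ for the filtration degree of this space.
Then $\reds_{p,\alpha}$ is a homomorphism from the smooth concordance group to
$\frac1{n-1}\Z$. It is a \emph{slice-torus invariant}: for all knots $K$ and all
positive torus knots $T(a,b)$,
\[
|\reds_{p,\alpha}(K)|\leq g_*(K),\qquad
\reds_{p,\alpha}(T(a,b))=-\tfrac12(a-1)(b-1),
\]
where $g_*$ is the smooth slice genus.
\end{enumerate}
\end{theorem}

The proof in \cite{LL16} computes the cohomology by Gauss elimination in
Gornik's basis. It takes the non-vanishing of cobordism maps from Lobb and Wu
and adapts it to movies with a basepoint. It treats connected sums by MOY
decomposition of each resolution.

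The closest later work is \cite[Section 4]{LL19}, where the same authors allow
an arbitrary simple root and use that Gornik's class is an eigenvector for all
the variables. Invariance of Gornik's decomposition is also treated by Wu
\cite{Wu11}. Morrison, Walker and Wedrich \cite{MWW} prove general non-vanishing
results from functoriality and the decomposition theorem of Rose and Wedrich
\cite{RW}.

The proof below takes from the literature only the construction of $C_p$, its
associated graded complex, and its invariance under Reidemeister moves. Beyond
these foundations it uses no basis or decomposition theorem, no MOY
decomposition, no functoriality and no duality for mirror images. It needs no
formula for a Reidemeister map or a saddle map, and its movies carry no
basepoint.

\subsection{A small example}\label{subsec:example}

Put
\[
A=\C[x]/p,\qquad e(x)=\frac{p(x)}{p'(\alpha)(x-\alpha)}.
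\]
In $A$ we have $xe=\alpha e$. Since $e(\alpha)=1$, it follows that $e^2=e$.

A circle has cohomology $A[1-n]$, in which $1$ has degree $1-n$ and $e$ has
degree $n-1$. Merging two circles is multiplication, which may raise the degree
by $n-1$. On $e\otimes e$, however, it \emph{lowers} the degree by $n-1$,
because $e\otimes e$ has the same image as $1\otimes e$. The same remark, with
two knots in place of the two circles, will prove additivity.

\subsection{Summary}

Section \ref{sec:bounds} proves Theorem \ref{thm:main}. Multiplying by $e$ on
every edge of a diagram reduces the whole cochain complex to a line. Reidemeister
maps preserve this line in cohomology because they are module maps. A saddle is
a composite of two Reidemeister moves and the smoothing of a crossing, so it
preserves the line too. Finally, since $e^2=e$, one copy of $e$ on a connected
surface has the same effect as a copy everywhere.

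Section \ref{sec:compare} is independent of this. It reproves the other
principal result of \cite{LL16}, that there is a generic class of potentials and
that $x^n-1$ does not belong to it when $n\geq3$.

\subsection{Conventions}

Gradings are as in \cite{KR,LL16}. Variables have degree $2$, filtrations are
increasing, and $[k]$ raises degrees by $k$. A map has \emph{degree} $k$ if it
sends each $\F^j$ into $\F^{j+k}$. The degree of a cohomology class is the least
degree of a representative. Diagrams are oriented and drawn on $S^2$. We often
omit the subscripts $p$ and $\alpha$.

\subsection{Acknowledgments}

The use of idempotents and the calculation at a thick edge in Lemma
\ref{lem:line} come from Gornik \cite{G}; compare Bar-Natan and Morrison
\cite{BNM}. The homotopy in that lemma is standard, see \cite{Ras15}.
Proposition \ref{prop:movie} is a form of Rasmussen's argument \cite{Ras10} that
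labels are constant along a connected surface. Recognizing Gornik's class by its
eigenvalues is an idea found in \cite{LL19}. The statement of Lemma
\ref{lem:free} is well known, as is the description of a band move by smoothing
a crossing.

\section{The slice genus lower bounds from a simple root}\label{sec:bounds}

\subsection{The construction}\label{subsec:construction}

We recall the definition of $C(D)$ from \cite{KR,G,Wu09,Kra}. Put at least one
mark on each edge of $D$, and let $R$ be the polynomial ring with a variable
$x_m$ for each mark $m$. Let $w$ be an antiderivative of $p$; rescaling $w$
gives isomorphic complexes. Define $g$ by $g(x+y,xy)=w(x)+w(y)$. Its partial
derivatives $g_1,g_2$ at $(x+y,xy)$ satisfy
\begin{equation}\label{eq:g}
g_1+yg_2=p(x),\qquad g_1+xg_2=p(y),\qquad g_2=-\frac{p(x)-p(y)}{x-y}.
\end{equation}

A \emph{resolution} $\Gamma$ replaces each crossing by its oriented smoothing or
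by a thick edge. The filtered $R$-module $h(\Gamma)$ is the cohomology of a
tensor product of Koszul factorizations
$(a,b)=(R\xrightarrow{a}R\xrightarrow{b}R)$, whose middle terms are shifted so
that both maps have degree $n+1$. An arc from $y$ to $x$, and a thick edge from
$x_3,x_4$ to $x_1,x_2$, contribute respectively
\[
\Bigl(\frac{w(x)-w(y)}{x-y},\,x-y\Bigr)
\quad\text{and}\quad
(u,\,x_1+x_2-x_3-x_4)\otimes(v,\,x_1x_2-x_3x_4)[-1].
\]
Here $u$ and $v$ are difference quotients of $g$. Modulo the two second entries
they equal $g_1$ and $g_2$ at $(x_1+x_2,x_1x_2)$. As for any Koszul
factorization, \emph{every entry acts as zero on $h(\Gamma)$}.

Suppose that $\Gamma_0$ has the smoothing and $\Gamma_1$ the thick edge at a
crossing whose strands run from $x_3$ to $x_1$ and from $x_4$ to $x_2$, and that
they agree elsewhere. There are $R$-linear maps
$\chi_0\colon h(\Gamma_0)\to h(\Gamma_1)$ and
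$\chi_1\colon h(\Gamma_1)\to h(\Gamma_0)$ of degree $1$ with
\begin{equation}\label{eq:chi}
\chi_0\chi_1=x_1-x_3,\qquad \chi_1\chi_0=x_1-x_3 .
\end{equation}
The complex $C(D)$ is the total complex of the cube in which positive and
negative crossings contribute respectively
\[
\underline{h(\Gamma_0)[1-n]}\xrightarrow{\chi_0}h(\Gamma_1)[-n]
\quad\text{and}\quad
h(\Gamma_1)[n]\xrightarrow{\chi_1}\underline{h(\Gamma_0)[n-1]},
\]
with the underlined terms in cohomological degree $0$. A circle gives $A[1-n]$,
the empty diagram gives $\C$, and disjoint unions give tensor products.

If all exponents in $p$ are congruent modulo $k$, then the construction is
homogeneous modulo $2k$. The filtered complex $C(D)$ then splits according to
the degree modulo $2k$.

We quote two foundational facts.
\begin{enumerate}
\item[(G)] Taking leading terms identifies $\Gr C_p(D)$ with $C_{x^n}(D)$, as a
complex of graded $R$-modules \cite[Section 3]{G}, \cite{Wu09}.
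\item[(R)] A Reidemeister move inside a disc induces a filtered homotopy
equivalence, linear in the variables of all marks outside the open disc
\cite{KR,Wu09,Kra}. Adding a mark changes the complex by a filtered isomorphism,
linear in the old variables.
\end{enumerate}
We add and remove marks without comment.

\subsection{Reduced cohomology}

Let $E=\prod_m e(x_m)$, the product being over all marks. Let
$\psi=e\otimes\dots\otimes e\in C^0(D)$ be the element of the oriented
resolution with a factor $e$ on each Seifert circle.

\begin{lemma}\label{lem:line}
Let $D$ be a link diagram.
\begin{enumerate}[(i)]
\item Each $p(x_m)$ acts as zero on $C(D)$. Hence each $e(x_m)$ is an idempotent
cochain map.
\item $E\,C(D)=\C\psi$.
\item Variables on the same link component act equally on $H(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At an end of an arc, the first entry is congruent to $p(x_m)$ modulo the
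second. At a thick edge, use \eqref{eq:g}.

(ii) Every variable acts on $Eh(\Gamma)$ as $\alpha$. If $\Gamma$ has a thick
edge, then its $g_2$ acts both as $0$ and, by \eqref{eq:g}, as
$-p'(\alpha)\neq0$. So $Eh(\Gamma)=0$. The oriented resolution contributes a
tensor power of $eA=\C e$.

(iii) Variables on the same edge act equally on $C(D)$. At a crossing, $C(D)$ is
the cone of one of $\chi_0,\chi_1$, and by \eqref{eq:chi} the other is a
null-homotopy of $x_1-x_3$. Also $x_4-x_2=x_1-x_3$ on every resolution.
\end{proof}

Thus each component $c$ of $D$ defines an idempotent $e_c$ on $H(D)$. These
commute, and their product $E$ projects $H(D)$ onto
\[
\Lambda(D)=\C[\psi].
\]
This is a line, because $\C\psi$ is a direct summand of the complex $C(D)$.

\begin{lemma}\label{lem:free}
Let $A$ act through one mark, with variable $x$. Then each $C^i(D)$ is
isomorphic, as a filtered $A$-module, to a direct sum of shifted copies of $A$.
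\end{lemma}

\begin{proof}
It suffices to show that $V=C^i_{x^n}(D)$ is free over $\C[x]/x^n$. Indeed, by
(G), lifting a homogeneous basis then gives a filtered map
$\bigoplus_k A[a_k]\to C^i_p(D)$ that is an isomorphism on associated graded
spaces.

Let $z\in V$ be homogeneous of degree $j$ with $xz=0$. Apply (G) to the
potential $x^n-1$, and lift $z$ to an element $\hat z\in\F^jC^i_{x^n-1}(D)$ that
is homogeneous modulo $2n$. The degree of $x\hat z$ is less than $j+2$, hence at
most $j+2-2n$. Taking terms of degree $j$ in $\hat z=x^{n-1}(x\hat z)$ gives
$z\in x^{n-1}V$. So every Jordan block of $x$ on $V$ has size $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $D$ be a knot diagram with basepoint variable $x$, and write $e=e(x)$. Then
$\redC(D)=eC(D)[1-n]$. Since $e$ is idempotent, the cohomology of $eC(D)$ is
$eH(D)=\Lambda(D)$ as a vector space.

The subspace $eA$ of $A$ has associated graded $\C x^{n-1}$. So Lemma
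\ref{lem:free} and (G) give $\Gr(eC(D))=x^{n-1}C_{x^n}(D)$. The spectral
sequence of the filtered complex $\redC(D)$ is therefore the one required.
\end{proof}

\subsection{Cobordisms}

An \emph{elementary move} is a Reidemeister move, a birth, a death or an
oriented saddle, performed inside a disc. Its Euler characteristic is
respectively $0$, $1$, $1$ or $-1$.

\begin{lemma}\label{lem:moves}
For each elementary move from $D$ to $D'$, of Euler characteristic $\chi$, there
is a cochain map $f\colon C(D)\to C(D')$ of degree $(1-n)\chi$ with the
following properties. It is linear in the variables outside the open disc, and
$Ef$ induces an isomorphism $\Lambda(D)\to\Lambda(D')$.
\end{lemma}

\begin{proof}
For a Reidemeister move take the map in (R). Every component has a mark outside
the open disc. So the induced isomorphism on cohomology commutes with $E$, and
carries $\Lambda(D)$ onto $\Lambda(D')$.

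For a birth take $z\mapsto z\otimes1$, which satisfies $Ef(\psi)=\psi$. For a
death take $z\otimes a\mapsto\varepsilon(a)z$, where $\varepsilon\colon A\to\C$
is the coefficient of $x^{n-1}$. Here $f(\psi)=\psi/p'(\alpha)$. Both maps have
degree $1-n$.

A saddle reconnects two antiparallel arcs. Push one of them over the other by a
Reidemeister II move, creating one positive and one negative crossing. The
oriented smoothing of the positive crossing gives $D'$ with a kink, which a
Reidemeister I move removes. All of this happens inside the disc, so it remains
to treat the smoothing of a positive crossing, from $D_+$ to $D_0$ say. By
definition $C(D_0)[1-n]$ is a quotient complex of $C(D_+)$. The projection
$C(D_+)\to C(D_0)$ has degree $n-1$, is $R$-linear, and sends $\psi$ to $\psi$.
\end{proof}

Let $D_0,\dots,D_r$ be a movie of elementary moves describing a surface
$\Sigma$, and let $f_1,\dots,f_r$ be the induced maps on cohomology. The
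composite $F=f_r\cdots f_1$ has degree $(1-n)\chi(\Sigma)$. Let $S$ be a set of
pairs $(t,c)$, where $c$ is a component of $D_t$. We write $F_S$ for the
composite in which $e_c$ is inserted at time $t$ for each $(t,c)\in S$.

\begin{proposition}\label{prop:movie}
If $\Sigma$ is connected and $S$ is non-empty, then
\[
F_S=Ef_rE\cdots Ef_1E\neq0 .
\]
\end{proposition}

\begin{proof}
Call $(t-1,c)$ and $(t,c')$ adjacent if $c$ and $c'$ share a mark outside the
open disc of the $t$-th move. In this case $f_te_c=e_{c'}f_t$, so both equal
$e_{c'}f_te_c$. Therefore $F_S$ does not change if we add to $S$ a pair adjacent
to one of its elements. As $\Sigma$ is connected, we can add all pairs in this
way, which gives the formula. The result is non-zero by Lemma \ref{lem:moves}.
\end{proof}

\subsection{Slice-torus invariants}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For a based diagram $D$ of a knot $K$, let $\sigma(D)$ be the least degree of a
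cocycle in $eC(D)$ with non-zero cohomology class. By definition,
\[
2(n-1)\reds(D)=\sigma(D)-(n-1).
\]

\emph{The genus bound.} Let $K$ bound a connected oriented surface of genus
$\gamma$ in $B^4$. A movie of this surface, read forwards and backwards, gives
maps $F\colon\C\to H(D)$ and $F'\colon H(D)\to\C$ of degree
$(n-1)(2\gamma-1)$. By Proposition \ref{prop:movie}, $eF\neq0$ and $F'e\neq0$.
Multiplying a representative of $F(1)$ of least degree by $e$ shows that
\[
\sigma(D)\leq(n-1)(2\gamma-1)+2(n-1).
\]
Applying $F'$ to the class of a cocycle realizing $\sigma(D)$ shows that
\[
0\leq\sigma(D)+(n-1)(2\gamma-1).
\]
Together these say that $|\reds(D)|\leq\gamma$.

\emph{Additivity.} Let $D_1$ and $D_2$ have basepoint variables $x$ and $y$.
Form $D=D_1\#D_2$ by a saddle between the two based edges, in a disc missing the
basepoints. In any resolution of $D$, the linear second entries on the $D_1$
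side add up to the difference of the variables on the two connecting edges.
Hence $x=y$ on $C(D)$.

The maps of Lemma \ref{lem:moves} for this saddle and its reverse commute with
$e(x)e(y)$. So they restrict to maps
\[
\mu\colon eC(D_1)\otimes eC(D_2)\to eC(D),\qquad
\Delta\colon eC(D)\to eC(D_1)\otimes eC(D_2)
\]
of degree $n-1$. Both are quasi-isomorphisms, since the two complexes have
cohomology $\Lambda(D_1\sqcup D_2)$ and $\Lambda(D)$.

In fact $\mu$ has degree $1-n$. Sending $e$ to $1$ in each summand of Lemma
\ref{lem:free} defines a linear map $\delta\colon eC(D_1)\to C(D_1)$ of degree
$2-2n$ with $e\delta=\mathrm{id}$. Write $\mu$ also for the unrestricted saddle
map. Since $x=y$ on $C(D)$, for $a\in eC(D_1)$ and $b\in eC(D_2)$ we have
\[
\mu(a\otimes b)=\mu(e\,\delta a\otimes b)=\mu(\delta a\otimes eb)
=\mu(\delta a\otimes b),
\]
which proves the claim.

By the K\"unneth formula, the cohomology of the tensor product has degree
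$\sigma(D_1)+\sigma(D_2)$. So $\mu$ and $\Delta$ give the two inequalities in
\[
\sigma(D)=\sigma(D_1)+\sigma(D_2)-(n-1).
\]
Equivalently, $\reds(D)=\reds(D_1)+\reds(D_2)$.

\emph{Concordance invariance.} Let $D$ and $D'$ be based diagrams of concordant
knots, and let $\overline D$ represent the inverse concordance class. Both
$D\#\overline D$ and $D'\#\overline D$ are slice, so
$\reds(D)=-\reds(\overline D)=\reds(D')$. In particular $\reds$ depends on
neither the diagram nor the basepoint.

\emph{Values.} If $D$ has $k$ Seifert circles and writhe $\omega$, then $\psi$
has degree
\begin{equation}\label{eq:psi}
(n-1)(k-\omega-1)
\end{equation}
in $\redC(D)$. For a knot, $k-\omega-1$ is even. The complex $\redC(D)$ splits
according to the parity of the degree, so $2(n-1)\reds(K)$ is even too.

If $D$ is positive then $C^{-1}(D)=0$. In this case $\psi$ is the only
representative of its class, and $2\reds(K)=k-\omega-1$. The standard diagram of
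$T(a,b)$ has $k=a$ and $\omega=(a-1)b$, which gives the stated value.
\end{proof}

\begin{remark}
If $p$ has distinct roots, their idempotents add up to $1$. For a knot, $H(K)$
is then the direct sum of the $n$ corresponding lines, and by Proposition
\ref{prop:movie} a connected knot cobordism induces an isomorphism. So the
unreduced genus bounds of Lobb and Wu follow from the same argument.
\end{remark}

\subsection{Old and new homomorphisms}

Recall that $s_n$ is characterized by the fact that the lowest and highest
degrees of $\Gr H_{x^n-1}(K)$ are $j_\pm=2(n-1)s_n(K)\pm(n-1)$ \cite{Lobb12}.
The next statement is \cite[Corollary 2.5 and Theorem 2.22]{LL16}, and we deduce
it in essentially the same way.

\begin{corollary}
We have $\reds_{x^n-1,\alpha}=s_n$ for every root $\alpha$, while
$\reds_{x^n-x,0}$ takes integer values.
\end{corollary}

\begin{proof}
For $p=x^n-1$, multiply the summand of degree $j$ modulo $2n$ by
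$\exp(\pi ij/n)$. This filtered automorphism of $C(D)$ permutes the eigenspaces
of $x$ transitively, so $\sigma$ is independent of $\alpha$. The $n$ lines span
$H(K)$, so $j_+\leq\sigma$. A non-zero class of degree $j_-$ survives
multiplication by one of the $n$ idempotents, so $\sigma\leq j_-+2(n-1)=j_+$.

For $p=x^n-x$ and $\alpha=0$, both $p$ and $e=1-x^{n-1}$ are homogeneous modulo
$2(n-1)$. So $2(n-1)\reds(K)$ is congruent to \eqref{eq:psi}, and hence to $0$,
modulo $2(n-1)$.
\end{proof}

The pretzel knot $P(2,-3,5)$ has $|s_5|=1/4$, by the calculation in
\cite[Section 1.2]{LL16}. It therefore distinguishes $\reds_{x^5-x,0}$ from
$s_5$.

\section{Comparing potentials}\label{sec:compare}

Following \cite{LL16}, two potentials of degree $n$ are \emph{KR-equivalent over
a link} if its two complexes are filtered homotopy equivalent over $\C$. They
are \emph{KR-equivalent} if this holds for every link. A \emph{Gornik potential}
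is one of the form $(x-\beta)^n-\gamma$ with $\gamma\neq0$. We identify
$x^n+\sum_{i<n}a_ix^i$ with the point $(a_i)$ of $\C^n$. The following is
\cite[Theorems 3.7 and 3.10]{LL16}.

\begin{theorem}[Lewark, Lobb]\label{thm:generic}\hfill
\begin{enumerate}[(i)]
\item Over a fixed link there are finitely many classes. Each is a finite union
of Zariski locally closed sets, and exactly one contains a non-empty Zariski
open set. Hence one KR-equivalence class, the \emph{generic} one, contains a
countable intersection of non-empty Zariski open sets.
\item Potentials with distinct roots fall into at least $n-1$ KR-equivalence
classes. The Gornik potentials form one class, which is not generic if $n\geq3$.
\end{enumerate}
\end{theorem}

\subsection{Finitely many classes}

We use the equivariant complex \cite{Kra,Wu12}. This is a bounded complex of
finitely generated graded free $\C[a_0,\dots,a_{n-1}]$-modules whose evaluation
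at $p$ is $C_p(D)$. Thus $C_p(D)$ is a fixed filtered vector space, with a
differential depending polynomially on $p$.

\begin{proof}[Proof of Theorem \ref{thm:generic}(i)]
A finite-dimensional filtered complex is a direct sum of one-dimensional
complexes and two-dimensional complexes $a\mapsto b$ \cite{Bar}. The rank of
\[
d\colon\F^jC^i\longrightarrow C^{i+1}/\F^kC^{i+1}
\]
counts the summands of the second kind with $a\in C^i$, $\deg a\leq j$ and
$\deg b>k$. So the ranks of these finitely many polynomial matrices determine
$C_p(D)$ up to filtered isomorphism. Prescribing the ranks is a locally closed
condition on $p$, and they are all maximal on a non-empty open set. Any two
non-empty open sets meet, and there are countably many links.
\end{proof}

\subsection{What the trefoil detects}

\begin{proposition}\label{prop:trefoil}
The filtered homotopy type of the complex $C_p$ of the positive trefoil
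determines the degree of the remainder $\rho$ of $p$ on division by $p'$, with
the convention $\deg0=-\infty$.
\end{proposition}

\begin{proof}
Draw the trefoil as a closed $2$-braid, with variables $x_i,y_i$ ($i\in\Z/3$) on
the left and right edges between consecutive crossings. We compute only in the
top cohomological degree, which is $3$.

Let $Q=\C[x+y,xy]$, and let $B_k$ be the $k$-th tensor power of $\C[x,y]$ over
$Q$. Let $\Gamma$ be a resolution with $k\geq1$ thick edges, and choose one of
them. The second entries of the Koszul factors not belonging to that edge form a
homogeneous regular sequence with quotient $B_k$. Deleting such factors and
passing to the quotient ring preserves the filtered cohomology
\cite[Section 2.2]{Wu09}. What remains is $(g_1,0)\otimes(g_2,0)[-k]$ over
$B_k$.

By \eqref{eq:g}, the leading forms of $g_1$ and $g_2$ vanish together only at
$x=y=0$. So they form a regular sequence on $Q$, and on the free $Q$-module
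$B_k$. It follows that
\[
h(\Gamma)=B_k/(g_1,g_2)\,[4-2n-k]
\]
with the quotient filtration. It also follows that each element of the ideal is
a sum of multiples of $g_1$ and $g_2$ of no higher degree.

Consider the edge of the cube from $k=2$ to $k=3$ that changes the crossing
between $x_i,y_i$ and $x_{i+1},y_{i+1}$. For degree reasons $\chi_1(1)$ is a
scalar. By \eqref{eq:chi},
\[
\chi_0\chi_1(1)=x_{i+1}-y_i=x_{i+1}+x_i-(x_i+y_i).
\]
This is non-zero in $B_3/(g_1,g_2)$, since $1,x_i,x_{i+1}$ belong to a $Q$-basis
of $B_3$. So the scalar is non-zero, and $\chi_0(1)$ is a non-zero multiple of
$x_{i+1}-y_i$.

Setting these three linear forms to zero in $B_3$ identifies all six variables.
It turns $g_1$ and $g_2$ into $p+xp'$ and $-p'$. Let $P_N$ denote the
polynomials in $x$ of ordinary degree at most $N$, and put
$C_N=\F^{2N+1-5n}C_p$. We have shown that
\begin{equation}\label{eq:top}
H^3(C_N)=P_N\big/\bigl(p\,P_{N-n}+p'P_{N-n+1}\bigr),
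\end{equation}
compatibly with the inclusions $C_N\subseteq C_{N+1}$.

For $0\leq N\leq n-2$, the kernel of $H^3(C_N)\to H^3(C_n)$ is therefore
\[
P_N\cap\langle p,p',xp'\rangle=P_N\cap\C\rho .
\]
The dimensions of these kernels are filtered homotopy invariants, and they
determine $\deg\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}(ii)]
Translating $x$ does not change $\deg\rho$, and when $a_{n-1}=0$ we have
\[
\rho=p-\frac{xp'}{n}=\sum_{i\leq n-2}\Bigl(1-\frac in\Bigr)a_ix^i .
\]
For $0\leq i\leq n-2$ and all but finitely many $c$, the potential $x^n+x^i+c$
has distinct roots and $\deg\rho=i$. By Proposition \ref{prop:trefoil} this
gives $n-1$ classes.

The condition $\deg\rho=0$ characterizes the Gornik potentials, so no other
potential is KR-equivalent to one of them. The root sets of any two Gornik
potentials differ by an affine map, and applying that map to every variable
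identifies their complexes \cite[proof of Proposition 1.4]{Wu11}. So they form
one class. It lies in a two-dimensional subvariety of $\C^n$, whereas the
generic class is dense by Baire's theorem.
\end{proof}

\section{Outlook}

We have not revisited the computer calculations of \cite{LL16}, which include
the examples showing that the unreduced invariants need not be additive. Lewark
and Lobb suggest that the lower bound $n-1$ for the number of classes could be
raised to $2^{n-2}$. Proposition \ref{prop:trefoil} uses only the first step of
Euclid's algorithm for $p$ and $p'$, while \eqref{eq:top} holds at every
filtration level. The later steps may therefore give a way to approach that
count.

\end{document}
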